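\documentclass[10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{obs}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\ctd}{\hfill$\blacksquare$\medskip}
\newcommand{\demo}{\noindent{\it Proof: }}

\numberwithin{equation}{section}
\begin{document}
\title{Uniform controllability of conservative systems\\ with vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can the controls of a conservative system be recovered from those of its vanishing viscosity approximation? For the wave equation with a viscous term containing the power $\al$ of the Laplace operator, Bugariu and Micu showed that they can, in one space dimension and in large time. We give a positive answer for every exactly controllable conservative system with discrete spectrum. This includes the wave equation in any dimension under the geometric control condition. If $T_c$ is the control time of the limit system, the viscous systems have uniformly bounded null controls in any time $T>T_c$ when $\al<\frac12$, and in any time $T>\frac{2\al}{2\al-1}T_c$ when $\frac12<\al\le1$. Both factors are optimal in every dimension. We also treat structural and Kelvin--Voigt damping, and we prove that the Ginzburg--Landau equation is uniformly controllable in the inviscid limit whenever the Schr\"odinger equation is controllable. The proofs rest on a vector-valued Ingham-type inequality which needs no spectral gap.

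\medskip
\noindent{\it Mathematical subject codes:} 93B05, 93B07, 35L05, 35B25, 30E05.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded smooth domain and let $L=-\Delta$ be the Dirichlet Laplace operator in $\Omega$. Our starting point is the wave equation
\begin{equation}\label{wave}
u_{tt}+Lu=B_0v,\qquad (u,u_t)(0)=(u^0,u^1)\in\mathcal H,
\end{equation}
where the control $v\in L^2(0,T;U)$ acts through a continuous real function $\chi$ in one of two ways.
\begin{itemize}
\item {\it Internal control:} $U=L^2(\Omega)$, $\mathcal H=H^1_0(\Omega)\times L^2(\Omega)$ and $B_0v=\chi v$.
\item {\it Boundary control:} $U=L^2(\partial\Omega)$, $\mathcal H=L^2(\Omega)\times H^{-1}(\Omega)$ and $\langle B_0v,\varphi\rangle=-\int_{\partial\Omega}\chi v\,\partial_{\bf n}\overline\varphi$. This is the transposed form of the condition $u=\chi v$ on $\partial\Omega$.
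\end{itemize}
We call $v$ a {\it null control in time $T$} if $u(T)=u_t(T)=0$. We denote by $T_c\in[0,\infty]$ the infimum of the times in which every initial datum has a null control. If the rays of geometric optics have no contact of infinite order with $\partial\Omega$, then $T_c$ is finite exactly when $\{\chi\ne0\}$ satisfies the geometric control condition, and it is the geometric control time \cite{BLR,BG}.

Bugariu and Micu \cite{BM} asked whether controls of \eqref{wave} can be obtained, as $\ve\to0$, from controls of
\begin{equation}\label{visc}
u_{tt}+Lu+2\ve L^\al u_t+\ve^2L^{2\al}u=B_0v,\qquad (u,u_t)(0)=(u^0,u^1)\in\mathcal H .
\end{equation}
For $\al=1$ this is the usual artificial viscosity, added to both equations of the first order system: $u_t+\ve Lu=w$, $w_t+\ve Lw=-Lu+B_0v$.

A family of equations such as \eqref{visc} is {\it uniformly null-controllable in time $T$} if there are $\ve_0,M>0$ such that, for $0<\ve<\ve_0$, every datum of norm one has a null control of norm at most $M$. We denote by $T_\al$ the infimum of these times. It is proved in \cite{BM} that $T_\al<\infty$ for $d=1$, a scalar control and $\al\in[0,1)\setminus\{\frac12\}$. The proof constructs a biorthogonal sequence to the exponentials with exponents $in+\ve|n|^{2\al}$, and it gives a large time. For $d\ge2$ the frequencies have in general neither a gap nor a finite density, and this construction is not available.

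We shall use no information on the spectrum other than the controllability of the limit equation. It is therefore natural to work with the abstract systems
\begin{align}
y'&=iAy+Bv, & y(0)&=y^0\in H,\label{cons}\\
y'&=iAy-\ve|A|^{2\al}y+Bv, & y(0)&=y^0\in H.\label{abs}
\end{align}
Here $H$ and $U$ are Hilbert spaces, $A$ is self-adjoint in $H$ with compact resolvent, and $B=C^*$, where $C:D(A)\to U$ is bounded and admissible for $e^{itA}$ (see \cite{TW} and Section 2). The times $T_c$ and $T_\al$ are defined as before.

Let us describe the method, first for $\ve=0$. Suppose that $T_c<2\pi$ and put
\begin{equation}\label{sn}
s_n(\xi)=\frac{\sin\pi\xi}{(\xi-n)(\xi-n-1)}\qquad(n\in\Z).
\end{equation}
Up to sign, the vectors $Cs_n(A)z$ are the Fourier coefficients of $e^{it/2}\cos(t/2)\,Ce^{-itA}z$ on $(-\pi,\pi)$. Hence they determine $z$ in a stable way, although the integers $n$ are unrelated to the eigenvalues of $A$. For $\ve>0$ we replace $\sin\pi\xi$ by a Blaschke product whose zeros are, up to a shift, the one-dimensional exponents $in+\ve|n|^{2\al}$. From the viscous observation we then recover, with a small error, the vectors $Cs_n(A)w$, where $w=\Phi(A)z$ and $\Phi$ is a scalar function. The problem is thus reduced to a lower bound for $|\Phi|$, which is a question of potential theory. Its answer involves the constant
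\[
\kappa_\al=1\quad\text{if }0<\al<\tfrac12,\qquad\qquad \kappa_\al=\frac{2\al}{2\al-1}\quad\text{if }\tfrac12<\al\le1 .
\]
We leave aside $\al=0$, where the substitution $y\mapsto e^{\ve t}y$ removes the viscosity. Our main result is the following.

\begin{teor}\label{t1}
Let $\al\in(0,1]\setminus\{\frac12\}$. For the systems \eqref{cons} and \eqref{abs} we have
\begin{equation}\label{main}
T_c\le T_\al\le\kappa_\al T_c ,
\end{equation}
and every weak limit, as $\ve\to0$, of null controls of \eqref{abs} is a null control of \eqref{cons}. Moreover:
\begin{enumerate}
\item If $\al<\frac12$ and $T>T_c$, the null controls of minimal norm of \eqref{abs} converge strongly in $L^2(0,T;U)$ to the null control of minimal norm of \eqref{cons}.
\item If $\al>\frac12$ and $T>T'+\kappa_\al T_c$, every null control of \eqref{cons} in time $T'$, extended by zero, is the strong limit of null controls of \eqref{abs} in time $T$.
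\end{enumerate}
\end{teor}

For the wave equation this shows that the geometric control condition is necessary and sufficient for uniform controllability. The factor $\kappa_\al$ and the exclusion of $\al=\frac12$ cannot be improved.

\begin{teor}\label{t2}
Let $\al\in(0,1]\setminus\{\frac12\}$ and $d\ge1$.
\begin{enumerate}
\item Inequalities \eqref{main} hold for \eqref{wave} and \eqref{visc}, with internal or boundary control. Every weak limit of null controls of \eqref{visc} is a null control of \eqref{wave}.
\item Let $\Omega$ be a ball of radius $R$, with boundary control and $\chi=1$, so that $T_c=2R$. Then $T_\al=\kappa_\al T_c$. If $\al>\frac12$ and $T<\kappa_\al T_c$, there is $\gamma>0$ such that, for small $\ve$, some datum of norm one has no null control of norm less than $\exp(\gamma\ve^{-1/(2\al-1)})$.
\end{enumerate}
In the same ball, equation \eqref{visc} with $\al=\frac12$ is not null-controllable for any $\ve,T>0$.
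\end{teor}

The method also applies to the more familiar equation
\begin{equation}\label{kv}
u_{tt}+Lu+2\ve L^\al u_t=B_0v,\qquad (u,u_t)(0)=(u^0,u^1)\in\mathcal H ,
\end{equation}
which describes structural damping and, for $\al=1$, Kelvin--Voigt damping. In the latter case null-controllability from a fixed subregion is known to fail \cite{CRZ}. We show that bounded controls exist in any time $T>T_c$ if a very small error is allowed.

\begin{teor}\label{t3}
Let $\al\in(0,1]$ and $T>T_c$. If $\al\ge\frac12$, suppose that the control is internal. There are $M,\gamma>0$ such that, for small $\ve$, every datum of norm one has a control of norm at most $M$ for which the solution of \eqref{kv} satisfies
\[
\|(u,u_t)(T)\|_{\mathcal H}\le
\begin{cases}
0&\text{if }\al<\frac12,\\
\exp(-e^{\gamma/\ve})&\text{if }\al=\frac12,\\
\exp(-\gamma\ve^{-1/(2\al-1)})&\text{if }\al>\frac12.
\end{cases}
\]
For a fixed datum, every weak limit of these controls is a null control of \eqref{wave}.
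\end{teor}

The inviscid limit of the Ginzburg--Landau equation corresponds to the excluded exponent $\al=\frac12$ in \eqref{abs}. It can nevertheless be treated, with no loss of time.

\begin{teor}\label{t4}
Let $\omega$ be a nonempty open subset of a compact connected Riemannian manifold $\Omega$, with Dirichlet conditions if $\partial\Omega\neq\emptyset$. Let $T_c$ be the control time in $L^2(\Omega)$ of $y_t=i\Delta y+1_\omega v$. Then
\[
y_t=(i+\ve)\Delta y+1_\omega v
\]
is uniformly null-controllable in $L^2(\Omega)$ in every time $T>T_c$, and in no time $T<T_c$.
\end{teor}

For example, $T_c=0$ for every such $\omega$ on a flat torus \cite{AM} and on a closed surface of negative curvature \cite{DJN}.

The closest earlier results are one-dimensional: \cite{BM} and \cite{MOP} for hyperbolic equations, and \cite{MR} for the Schr\"odinger equation. The Ginzburg--Landau equation has also been studied by Carleman estimates \cite{RZ}. To our knowledge, uniform null-controllability had not been derived from the geometric control condition, or from the controllability of an abstract limit system. The corresponding abstract statement for uniform {\it stabilization} is due to Ervedoza and Zuazua \cite{EZ}. There it is enough that viscosity damps the high frequencies, whereas we have to cancel them exactly.

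For the transport equation with vanishing viscosity we refer to \cite{CG,Gla,GL,LL}. Koike and Laheurte \cite{KL} recently proved that its uniform control time on an interval, with inflow control, is twice the transport time, which agrees with our value $\kappa_1=2$. They also use Blaschke products and a reduction to an infinite time interval, for an explicit scalar family of exponentials. These two tools go back to the classical theory of real exponentials (see \cite{FR}). The weight $\cos(t/2)$ is that of Ingham \cite{Ing}. The idea of deducing parabolic from conservative controllability is due to Russell \cite{Rus} and was developed in \cite{Mil,DM}, for dissipative equations that do not approximate the conservative one. The new point here is to sample the viscous observation on a lattice which is independent of the spectrum.

Section 2 reduces the problem to an observability inequality. In Section 3 we construct the sampling functions and prove this inequality for a general class of viscosities. Theorems \ref{t1}--\ref{t4} are proved in Section 4. The Appendix contains the estimate which produces the value of $\kappa_\al$.

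\section{The moment problem}

From now on $p=2\al$. We denote by $\F$ the space of finite linear combinations of eigenvectors of $A$, and by $\|\cdot\|_T$ the norm of $L^2(0,T;U)$. Consider the inequalities
\begin{equation}\label{obs0}
k\|z\|\le\|Ce^{-itA}z\|_{T_0}\le K\|z\|\qquad(z\in\F).
\end{equation}
Admissibility means that the second one holds for some $K$. System \eqref{cons} is null-controllable in time $T_0$ if and only if the first one holds for some $k>0$ (see \cite[Chapter 11]{TW}). Since the group is unitary, $(0,T_0)$ may be replaced by any interval of the same length.

All our viscous systems have the form
\begin{equation}\label{gen}
y'+\overline\mu(A)y=Bv,\qquad y(0)=y^0,
\end{equation}
where $\mu:\R\to\CC$ and $\Re\mu\ge0$. System \eqref{abs} corresponds to
\[
\mu_\ve(\xi)=i\xi+\ve|\xi|^p .
\]
The solution of \eqref{gen} is defined mode by mode:
\begin{equation}\label{sol}
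\langle y(T),z\rangle=\langle y^0,e^{-T\mu(A)}z\rangle+\int_0^T\langle v(T-t),Ce^{-t\mu(A)}z\rangle\,dt\qquad(z\in\F).
\end{equation}
In the cases we use, it belongs to $H$ because $B$ is bounded or by \eqref{direct} below.

\begin{prop}\label{dual}
A function $v$ is a null control of \eqref{gen} in time $T$ if and only if
\begin{equation}\label{mom}
\int_0^T\langle v(T-t),Ce^{-t\mu(A)}z\rangle\,dt=-\langle y^0,e^{-T\mu(A)}z\rangle\qquad(z\in\F).
\end{equation}
Suppose that
\begin{equation}\label{obs}
\|e^{-T\mu(A)}z\|\le M\|Ce^{-t\mu(A)}z\|_T\qquad(z\in\F).
\end{equation}
Then there is exactly one null control such that $v(T-\cdot)$ belongs to the closure $\mathcal Y$ of $\{Ce^{-t\mu(A)}z:z\in\F\}$. It is the one of minimal norm, and $\|v\|_T\le M\|y^0\|$.
\end{prop}

\demo The first statement follows from \eqref{sol}. By \eqref{obs}, the right side of \eqref{mom} defines an antilinear form on $\mathcal Y$ of norm at most $M\|y^0\|$. Its Riesz representative solves \eqref{mom}, and the other solutions differ from it by elements of $\mathcal Y^\perp$.\ctd

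\begin{obs}\label{second}
Let $X=L^2(\Omega)$ for internal control and $X=H^{-1}(\Omega)$ for boundary control. Put $H=X\times X$, $A={\rm diag}(L^{1/2},-L^{1/2})$ and $Bv=(B_0v,B_0v)$. This operator $B$ is admissible \cite{Lio,TW}. A function $u$ solves \eqref{visc} if and only if $y=(y_+,y_-)$, with
\[
y_\pm=u_t+(\ve L^\al\pm iL^{1/2})u,
\]
solves \eqref{abs}. For $\ve=0$ we have $\|y\|^2=2\|(u,u_t)\|_{\mathcal H}^2$.
\end{obs}

\begin{obs}\label{scale}
The change of variable $t=\ell t'$ divides all times by $\ell$. It replaces $A$ by $\ell A$, $L$ by $\ell^2L$ and $\ve$ by $\ell^{1-p}\ve$, and it multiplies the control operator by a constant. Hence, if $T>\kappa T_c$, we may assume that \eqref{obs0} holds with
\[
T_0<2\pi\qquad\text{and}\qquad T>2\pi\kappa .
\]
\end{obs}

In the rest of this section and in Section 3 we assume \eqref{obs0} with $T_0<2\pi$. For $z\in H$ and $j\in\Z$, let $z_j=1_{[j,j+1)}(A)z$. The next lemma contains all that we use about $A$ and $C$.

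\begin{lema}\label{win}
There are $K_1,k_1>0$, depending only on $T_0,k,K$, such that, for every $z\in\F$ and every function $f:\R\to\CC$,
\begin{gather}
\|Cf(A)z\|\le K_1\sum_{j\in\Z}\Big(\sup_{[j,j+1)}|f|\Big)\|z_j\|,\label{w1}\\
\sum_{n\in\Z}\|Cs_n(A)z\|^2\ge k_1^2\|z\|^2.\label{w2}
\end{gather}
\end{lema}

\demo Let $b(\xi)=\int_{-T_0/2}^{T_0/2}e^{-it(\xi-j-1/2)}dt$. Since $T_0<2\pi$, we have $b\ge2T_0/\pi$ on $[j,j+1)$. Writing $z_j=b(A)w$, we obtain from \eqref{obs0} that
\[
\|Cz_j\|\le\int_{-T_0/2}^{T_0/2}\|Ce^{-itA}w\|\,dt\le\frac{\pi K}{2\sqrt{T_0}}\|z_j\| .
\]
This implies \eqref{w1}. Next,
\[
\int_{-\pi}^\pi e^{it(n+1/2)}\cos(t/2)\,e^{-it\xi}\,dt=(-1)^{n+1}s_n(\xi).
\]
By Parseval's identity, the sum in \eqref{w2} is equal to
\[
2\pi\int_{-\pi}^\pi\cos^2(t/2)\,\|Ce^{-itA}z\|^2dt\ge2\pi k^2\cos^2(T_0/4)\,\|z\|^2 .
\]
This proves \eqref{w2}.\ctd

\section{Construction of a sampling sequence}

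In this section we prove \eqref{obs} when the curve $\xi\mapsto\mu(\xi)$ is almost straight at the unit scale and has a controlled Green potential. We first define this class of curves and check that it contains our examples. We then construct a Blaschke product $P$, bound it from below along the curve, and use it to sample the observation.

\subsection{A class of curves}

The Green function of the right half-plane is
\begin{equation}\label{green}
G(\zeta,\zeta')=\ln\left|\frac{\zeta+\overline{\zeta'}}{\zeta-\zeta'}\right|
=\frac12\ln\left(1+\frac{4\,\Re\zeta\,\Re\zeta'}{|\zeta-\zeta'|^2}\right).
\end{equation}
Let $0<\sigma\le\frac1{10}$ and $\kappa\ge1$. We denote by $\mathcal C(\sigma,\kappa)$ the class of continuous functions $\mu:\R\to\CC$, with $\Re\mu\ge0$, for which there is a function $\nu:\R\to\CC$ such that the following properties hold for all $\xi,\eta\in\R$:
\begin{enumerate}
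\item[(I1)] $1\le|\nu(\xi)|\le2+\sigma\Re\mu(\xi)$;
\item[(I2)] $|\mu(\eta)-\mu(\xi)-\nu(\xi)(\eta-\xi)|\le\sigma|\nu(\xi)|\,|\eta-\xi|$ if $|\eta-\xi|\le\sigma^{-1}$;
\item[(I3)] $|\mu(\eta)-\mu(\xi)|\ge\frac15|\nu(\xi)|\min\{|\eta-\xi|,\ \sigma^{-1}+|\eta+\xi|\}$;
\item[(I4)] $\displaystyle\int_\R G\big(c+\mu(\xi),c+\mu(\eta)\big)\,d\eta\le2\pi\kappa\,\big(c+\Re\mu(\xi)\big)$ for every $c\ge1$.
\end{enumerate}
The second term in the minimum in (I3) allows the two branches of the curve to approach each other, as those of a parabola do. The following lemma is proved in the Appendix.

\begin{lema}\label{pot}
Let $1<p\le2$ and $\mu_1(\eta)=i\eta+|\eta|^p$. Then
\[
\Re\int_\R\frac{d\eta}{\mu_1(\eta)-\mu_1(\xi)+s}\le\frac{\pi p}{p-1}\qquad(\xi\in\R,\ s>0).
\]
\end{lema}

\begin{prop}\label{par}
Let $1<p\le2$ and $0<\sigma\le\frac1{10}$. Then $\mu_\ve\in\mathcal C\big(\sigma,\frac p{p-1}\big)$ for small $\ve$.
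\end{prop}

\demo We take $\nu=\mu_\ve'$ and put $\beta=\ve|\xi|^{p-1}$, so that $1\le|\nu(\xi)|\le1+p\beta$. If $|\xi|\ge p/\sigma$, then $p\beta\le\sigma\ve|\xi|^p$. Otherwise $p\beta\le1$ for small $\ve$. This gives (I1). Property (I2) follows, for small $\ve$, from $|\mu_\ve'(\eta)-\mu_\ve'(\xi)|\le4\ve|\eta-\xi|^{p-1}$.

If $\beta\le1$, then $|\nu(\xi)|\le3$, and (I3) follows by taking imaginary parts. Let $\beta>1$, so that $|\xi|>1$ and $|\nu(\xi)|\le3\beta$. We have
\[
|\Re(\mu_\ve(\eta)-\mu_\ve(\xi))|\ge\beta\,\big||\eta|-|\xi|\big| ,
\]
which proves (I3) if $\xi\eta\ge0$. If $\xi\eta<0$, the right side is $\beta|\eta+\xi|$, while the imaginary part has modulus at least $|\xi|\ge|\xi|^{p-1}=\beta/\ve\ge\beta/\sigma$. Since $3\sqrt2<5$, (I3) follows.

Finally, let $a=c+\Re\mu_\ve(\xi)$. By \eqref{green},
\[
G\big(c+\mu_\ve(\xi),c+\mu_\ve(\eta)\big)=\int_0^{2a}\Re\frac1{\mu_\ve(\eta)-\mu_\ve(\xi)+s}\,ds\qquad(\eta\ne\xi).
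\]
The integrand is integrable in $(s,\eta)$, since it has a singularity of order one in the plane and is $O(|\eta|^{-p})$ at infinity. With $h=\ve^{1/(p-1)}$ we have $h\mu_\ve(\eta)=\mu_1(h\eta)$, so Lemma \ref{pot} also holds for $\mu_\ve$. Integrating first in $\eta$, we obtain (I4).\ctd

For $p<1$, and for the low frequencies when $p\ge1$, we may take $\kappa$ close to $1$. To include equation \eqref{kv}, we also consider
\[
\widetilde\mu_\ve(\xi)=i\xi\sqrt{1-\ve^2|\xi|^{2p-2}}+\ve|\xi|^p,\qquad\widetilde\mu_\ve(0)=0 .
\]
Given $r_0,\theta>0$, we define
\[
E_\ve=\begin{cases}\{0\}\cup\{|\xi|\ge r_0\}&\text{if }p<1,\\ [-\Lambda,\Lambda]&\text{if }p\ge1,\end{cases}
\qquad
\Lambda=\begin{cases}e^{\theta/\ve}&\text{if }p=1,\\ (\theta/\ve)^{1/(p-1)}&\text{if }p>1.\end{cases}
\]

\begin{prop}\label{flat}
Let $0<p\le2$, $r_0>0$, $0<\sigma\le\frac1{10}$ and $\kappa>1$. There is $\theta\in(0,\frac12)$ such that, for small $\ve$, each of $\mu_\ve$ and $\widetilde\mu_\ve$ coincides on $E_\ve$ with an element of $\mathcal C(\sigma,\kappa)$.
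\end{prop}

\demo Consider first a curve $\mu(\xi)=i\xi+\rho(\xi)$ with $\phi=\Re\rho\ge0$. Suppose that the Lipschitz constant of $\rho$ and the quantity
\[
I=\sup_\xi\int_\R\frac{|\phi(\xi+t)-\phi(\xi)|}{t^2+(1+\phi(\xi))^2}\,dt
\]
are both at most $\delta\le\sigma$. Then (I1)--(I3) hold with $\nu=i$. Let $a=c+\phi(\xi)$. Since $\ln(1+bx)\le b\ln(1+x)$ for $b\ge1$ and $x\ge0$, we have
\[
(1-\delta)^2\,G\big(c+\mu(\xi),c+\mu(\xi+t)\big)\le\frac12\ln\left(1+\frac{4a^2}{t^2}\right)+\frac{2a\,|\phi(\xi+t)-\phi(\xi)|}{t^2+4a^2}.
\]
The integral of the right side is at most $2\pi a+2a\delta$. Hence (I4) holds if $\delta$ is small enough in terms of $\kappa$.

Now let $\rho=\mu_\ve-i\xi$ or $\rho=\widetilde\mu_\ve-i\xi$ on $E_\ve$. In this proof $N$ denotes constants depending only on $p$ and $r_0$. On $E_\ve\setminus\{0\}$ we have $\ve|\xi|^{p-1}\le\frac12$ for small $\ve$, and therefore
\[
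|\rho(\xi)|\le N\ve|\xi|^p,\qquad|\rho'(\xi)|\le N\ve|\xi|^{p-1}.
\]
If $p<1$, we extend $\rho$ linearly to $[-r_0,0]$ and $[0,r_0]$. If $p\ge1$, we extend it by $\rho(\pm\Lambda)$ outside $[-\Lambda,\Lambda]$. The Lipschitz constant of the extension is at most $N(\ve+\theta)$. It remains to show that $I$ is small.

If $p\le1$, then $\phi$ is even, and concave and nondecreasing on $[0,\infty)$, with $\phi(0)=0$. Hence $|\phi(\xi+t)-\phi(\xi)|\le\phi(t)$. This gives $I\le N\ve$ if $p<1$, and $I\le N\ve(1+\ln\Lambda)=N(\ve+\theta)$ if $p=1$.

Let $p>1$, so that $\phi(\xi)=\ve\min\{|\xi|,\Lambda\}^p$. If $|\xi|\ge2\Lambda$, the integrand in $I$ vanishes unless $|\xi+t|<\Lambda$, and the integral is at most $2\ve\Lambda^{p-1}=2\theta$. If $|\xi|<2\Lambda$, put $\beta=\ve|\xi|^{p-1}\le2\theta$ and note that $\phi(\xi)\ge\beta|\xi|/4$. For $|t|\le|\xi|$ the numerator is at most $4\beta|t|$, and this region contributes at most $4\beta\ln(1+16\beta^{-2})$. For $|t|>|\xi|$ the numerator is at most $4\ve\min\{|t|,\Lambda\}^p$, and this region contributes at most $N\theta$. Thus $I\le N\sqrt\theta$. In all cases it suffices to take first $\theta$ and then $\ve$ small.\ctd

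\subsection{The Poisson kernel on the curve}

For the rest of Section 3 we fix $\mu\in\mathcal C(\sigma,\kappa)$ and we put
\[
c=\frac2\sigma,\qquad\lm(\xi)=c+\mu(\xi),\qquad a(\xi)=\Re\lm(\xi)\ge c,\qquad\lm_n=\lm(n).
\]
We write $g(\xi,\eta)=G(\lm(\xi),\lm(\eta))$, and $N$ now denotes absolute constants. By (I1) and (I2),
\begin{equation}\label{slow}
|\nu(\xi)|\le\sigma a(\xi),\qquad\qquad|\lm(\eta)-\lm(\xi)|\le\tfrac19a(\xi)\quad\text{if }|\eta-\xi|\le1 .
\end{equation}
By (I3), $\lm$ is injective and $|\lm(\eta)|\to\infty$ as $|\eta|\to\infty$. Define
\[
W(\tau,\xi)=\frac{a(\xi)}{|\lm(\xi)-i\tau|^2}\qquad(\tau,\xi\in\R).
\]
It follows from \eqref{slow} that $W(\tau,\eta)\le2W(\tau,\xi)$ if $|\eta-\xi|\le1$.

\begin{lema}\label{poisson}
We have
\begin{equation}\label{schur}
\int_\R W(\tau,n)\,d\tau=\pi\quad(n\in\Z),\qquad\qquad\sum_{n\in\Z}W(\tau,n)\le8\pi\kappa\quad(\tau\in\R).
\end{equation}
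Moreover, with $K_2=8K_1\sqrt{\pi\kappa}$,
\begin{equation}\label{direct}
\int_0^\infty\|Ce^{-t\lm(A)}z\|^2dt\le K_2^2\|z\|^2\qquad(z\in\F).
\end{equation}
\end{lema}

\demo The first identity is clear. Given $\tau$, let $\xi$ minimize $|\lm(\xi)-i\tau|$. Then $|\lm(\xi)+\overline{\lm(\eta)}|\le2|\lm(\eta)-i\tau|$ for all $\eta$. From \eqref{green} and $\ln(1+x)\ge x/(1+x)$ we obtain
\[
g(\xi,\eta)\ge\frac{2a(\xi)a(\eta)}{|\lm(\xi)+\overline{\lm(\eta)}|^2}\ge\frac{a(\xi)}2\,W(\tau,\eta).
\]
By (I4), $\int W(\tau,\eta)\,d\eta\le4\pi\kappa$, which gives the bound for the sum.

By Schur's test, the kernel $W(\tau,n)$ defines an operator from $\ell^2(\Z)$ to $L^2(\R)$ whose squared norm is at most $8\pi^2\kappa$. We extend $e^{-t\lm(\xi)}$ to $t\in\R$ as $e^{-|t|a(\xi)-it\Im\lm(\xi)}$. The integral of this function against $e^{it\tau}$ is $2W(\tau,\xi)$. By Plancherel's theorem and \eqref{w1}, the left side of \eqref{direct} is at most
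\[
\frac1{2\pi}\int_\R\|2CW(\tau,A)z\|^2d\tau\le\frac{8K_1^2}\pi\int_\R\Big(\sum_jW(\tau,j)\|z_j\|\Big)^2d\tau\le64\pi\kappa K_1^2\|z\|^2 .
\]
This proves \eqref{direct}.\ctd

\subsection{A Blaschke product and its evaluation on the curve}

By \eqref{schur} with $\tau=0$, the series $\sum a(n)|\lm_n|^{-2}$ converges. Hence
\[
P(\zeta)=\prod_{n\in\Z}\frac{1-\zeta/\lm_n}{1+\zeta/\overline{\lm_n}}
\]
is holomorphic for $\Re\zeta>-c$, has simple zeros at the points $\lm_n$, and satisfies $|P|\le1$ for $\Re\zeta\ge0$. We compare it with the sine function by setting
\[
\Phi(\xi)=\frac{P(\lm(\xi))}{\nu(\xi)^2\sin\pi\xi}\quad(\xi\notin\Z),\qquad\qquad\Phi(n)=\frac{(-1)^nP'(\lm_n)}{\pi\nu(n)}\quad(n\in\Z).
\]

\begin{prop}\label{lower}
Let $T_1>2\pi\kappa$. If $\sigma$ is small enough, depending only on $T_1$ and $\kappa$, then
\[
|\Phi(\xi)|\ge e^{-T_1a(\xi)}\qquad(\xi\in\R).
\]
\end{prop}

\demo Write $a=a(\xi)$ and let $n_0$ be an integer nearest to $\xi$. If $\xi\ne n_0$, then (I2) and \eqref{slow} give
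\[
\frac1{|\nu(\xi)|^2|\sin\pi\xi|}\left|\frac{\lm_{n_0}-\lm(\xi)}{\overline{\lm_{n_0}}+\lm(\xi)}\right|\ge\frac{1-\sigma}{\pi|\nu(\xi)|\,(2+\frac19)a}\ge\frac1{a^2}.
\]
If $\xi=n_0$, the corresponding factor of $|\Phi|$ is $(2\pi a|\nu(\xi)|)^{-1}\ge a^{-2}$. In both cases,
\begin{equation}\label{logphi}
-\ln|\Phi(\xi)|\le2\ln a+\sum_{n\ne n_0}g(\xi,n).
\end{equation}

There are at most $3\sqrt a$ integers $n\ne n_0$ with $|n-\xi|\le\sigma^{-1/2}$. For each of them, (I1) and (I2) give $|\lm_n-\lm(\xi)|\ge\frac9{20}$, and hence $g(\xi,n)\le\ln(1+5a)$.

Now let $|n-\xi|>\sigma^{-1/2}$ and $|\eta-n|\le\frac12$. By (I2), \eqref{slow} and (I3), applied at the point $n$,
\[
|\lm(\eta)-\lm_n|\le|\nu(n)|\le\min\big\{\sigma a(n),\ 5\sqrt\sigma\,|\lm(\xi)-\lm_n|\big\}.
\]
Thus $a(n)\le a(\eta)/(1-\sigma)$ and $|\lm(\xi)-\lm(\eta)|\le(1+5\sqrt\sigma)|\lm(\xi)-\lm_n|$. By \eqref{green},
\[
g(\xi,n)\le\frac{(1+5\sqrt\sigma)^2}{1-\sigma}\,g(\xi,\eta).
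\]
We integrate in $\eta$, sum in $n$ and use (I4). Together with \eqref{logphi}, this yields
\[
-\ln|\Phi(\xi)|\le2\ln a+3\sqrt a\,\ln(1+5a)+\frac{(1+5\sqrt\sigma)^2}{1-\sigma}\,2\pi\kappa a .
\]
Since $a\ge2/\sigma$, the right side is at most $T_1a$ when $\sigma$ is small.\ctd

\subsection{An Ingham-type inequality}

Our sampling functions are
\[
F_n(\zeta)=\frac{P(\zeta)}{(\zeta-\lm_n)(\zeta-\lm_{n+1})}\qquad(n\in\Z).
\]
They are holomorphic for $\Re\zeta>-c$. The next two lemmas bound the samples $CF_n(\lm(A))z$ from above and from below.

\begin{lema}\label{up}
For every $z\in\F$,
\[
\sum_n\|CF_n(\lm(A))z\|^2\le4\pi\kappa\int_0^\infty\|Ce^{-t\lm(A)}z\|^2dt .
\]
\end{lema}

\demo Let $\widehat f(\tau)=\int_0^\infty e^{it\tau}Ce^{-t\lm(A)}z\,dt=C(\lm(A)-i\tau)^{-1}z$. Since $F_n(\zeta)=O(|\zeta|^{-2})$ in the right half-plane, Cauchy's formula gives
\[
CF_n(\lm(A))z=\frac1{2\pi}\int_\R F_n(i\tau)\widehat f(\tau)\,d\tau .
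\]
By \eqref{slow}, $|F_n(i\tau)|\le\frac98|\lm_n-i\tau|^{-2}\le W(\tau,n)$. The result follows from \eqref{schur}, Schur's test and Plancherel's theorem.\ctd

\begin{lema}\label{down}
For every $z\in\F$,
\[
\Big(\sum_n\|CF_n(\lm(A))z\|^2\Big)^{1/2}\ge(k_1-NK_1\sigma)\,\|\Phi(A)z\| .
\]
\end{lema}

\demo Put
\[
q(\xi,\eta)=\frac{\lm(\eta)-\lm(\xi)}{\nu(\xi)(\eta-\xi)}\quad(\eta\ne\xi),\qquad q(\xi,\xi)=1 .
\]
From the definition of $\Phi$ we have, for every real $\xi$, including the integers,
\begin{equation}\label{key}
F_n(\lm(\xi))=\big(s_n(\xi)+e_n(\xi)\big)\Phi(\xi),\qquad
e_n(\xi)=s_n(\xi)\left(\frac1{q(\xi,n)\,q(\xi,n+1)}-1\right).
\end{equation}
Note that $|s_n(\xi)|\le N/(1+(\xi-n)^2)$. If $|\xi-n|\le\sigma^{-1}-1$, then by (I2) both quotients $q$ are within $\sigma$ of $1$, so $|e_n(\xi)|\le N\sigma|s_n(\xi)|$. Otherwise (I3) gives
\[
|e_n(\xi)|\le|s_n(\xi)|+\frac{|\nu(\xi)|^2}{|\lm(\xi)-\lm_n|\,|\lm(\xi)-\lm_{n+1}|}\le\frac N{(\xi-n)^2}+\frac N{(\sigma^{-1}+|\xi+n|)^2}.
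\]
Consequently,
\[
\sup_{[j,j+1)}|e_n|\le N\left(\frac\sigma{1+(j-n)^2}+\frac1{\sigma^{-2}+(j-n)^2}+\frac1{\sigma^{-2}+(j+n)^2}\right).
\]
The row and column sums of this matrix are at most $N\sigma$. Let $w=\Phi(A)z\in\F$. By \eqref{w1} and Schur's test,
\[
\Big(\sum_n\|Ce_n(A)w\|^2\Big)^{1/2}\le NK_1\sigma\|w\| .
\]
We conclude by \eqref{key} and by \eqref{w2} applied to $w$.\ctd

No regularity of $\Phi$ was needed in this proof, because $\Phi(A)$ was absorbed in the vector $w$. We can now prove the main result of the section.

\begin{teor}\label{ingham}
Assume \eqref{obs0} with $T_0<2\pi$, and let $\kappa\ge1$ and $T>2\pi\kappa$. There are $\sigma,M>0$, depending only on $T_0,k,K,\kappa,T$, such that
\[
\|e^{-T\mu(A)}z\|\le M\|Ce^{-t\mu(A)}z\|_T\qquad\big(\mu\in\mathcal C(\sigma,\kappa),\ z\in\F\big).
\]
\end{teor}

\demo Fix $T_1\in(2\pi\kappa,T)$. Let $f(t)=Ce^{-t\lm(A)}z$ and $Z=\|e^{-T_1a(A)}z\|$. For small $\sigma$, Proposition \ref{lower} and Lemmas \ref{up} and \ref{down} give
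\[
\frac{k_1}2\,Z\le\sqrt{4\pi\kappa}\,\Big(\|f\|_T+\|f\|_{L^2(T,\infty;U)}\Big).
\]
By \eqref{direct}, and since $a\ge2/\sigma$,
\[
\|f\|_{L^2(T,\infty;U)}\le K_2\|e^{-Ta(A)}z\|\le K_2\,e^{-2(T-T_1)/\sigma}Z .
\]
The constants $k_1$ and $K_2$ do not depend on $\sigma$. We may therefore fix $\sigma$ so small that this term is absorbed, and we get $Z\le8k_1^{-1}\sqrt{\pi\kappa}\,\|f\|_T$. Finally, $\|e^{-T\mu(A)}z\|\le e^{cT_1}Z$ and $\|f\|_T\le\|Ce^{-t\mu(A)}z\|_T$.\ctd

\section{Controllability results}

In this section $N$ denotes constants independent of $\ve$.

\medskip
\noindent{\it Proof of Theorem \ref{t1}:} For fixed $z\in\F$ we can pass to the limit in \eqref{mom}. Hence weak limits of null controls of \eqref{abs} are null controls of \eqref{cons}, and $T_c\le T_\al$.

Let $T>\kappa_\al T_c$. We put $\kappa=\kappa_\al$ if $p>1$, and we choose $\kappa>1$ with $T>\kappa T_c$ if $p<1$. We normalize the time as in Remark \ref{scale} and take $\sigma$ from Theorem \ref{ingham}. If $p>1$, then $\mu_\ve\in\mathcal C(\sigma,\kappa)$ for small $\ve$, by Proposition \ref{par}. If $p<1$, we choose $r_0$ so that $A$ has no eigenvalue with $0<|\xi|<r_0$. By Proposition \ref{flat}, $\mu_\ve$ then coincides on the spectrum with an element of $\mathcal C(\sigma,\kappa)$. In both cases \eqref{obs} holds uniformly for small $\ve$, and Proposition \ref{dual} gives \eqref{main}.

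We prove statement 1. Let $v_\ve$ be the null control of minimal norm. By Proposition \ref{dual}, there is $z_\ve\in\F$ such that
\[
\|v_\ve(T-t)-Ce^{-t\mu_\ve(A)}z_\ve\|_T\le\ve .
\]
By \eqref{obs}, the vectors $w_\ve=e^{-T\mu_\ve(A)}z_\ve$ are bounded. Along a subsequence, $w_\ve\rightharpoonup w$ and $v_\ve\rightharpoonup v$. Fix $s\in(p,1)$ and let $\psi\in C_c^\infty(0,T)$ be in the Gevrey class of order $1/s$. Then
\[
\int_0^T\psi(t)\,Ce^{-t\mu_\ve(A)}z_\ve\,dt=Cf_\ve(A)w_\ve,\qquad f_\ve(\xi)=\int_0^T\psi(t)e^{(T-t)\mu_\ve(\xi)}dt .
\]
Since $|\mu_\ve(\xi)|\ge|\xi|$, repeated integration by parts gives
\[
|f_\ve(\xi)|\le N\exp\big(T\ve|\xi|^p-|\xi|^s/N\big).
\]
Each interval $[j,j+1)$ carries a finite-dimensional spectral subspace, so \eqref{w1} implies that $Cf_\ve(A)w_\ve\to Cf_0(A)w$. The functions $\psi$ are dense in $L^2(0,T)$, and therefore $v(T-t)=Ce^{-itA}e^{iTA}w$. By Proposition \ref{dual}, $v$ is the null control of minimal norm of \eqref{cons}. Using \eqref{mom} for both systems, we find
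\[
\|v_\ve\|_T^2=-\langle y^0,w_\ve\rangle+O(\ve)\longrightarrow-\langle y^0,w\rangle=\|v\|_T^2 .
\]
Thus the convergence is strong, and the limit does not depend on the subsequence.

We prove statement 2. Let $S_\ve v$ be the state of \eqref{abs} at time $T'$ when $y^0=0$. By \eqref{sol} and \eqref{direct}, the operators $S_\ve:L^2(0,T';U)\to H$ are uniformly bounded. If $v$ is smooth with compact support, an integration by parts in \eqref{sol} and \eqref{w1} give $\|(S_\ve v)_j\|\le N/|j|$ for $|j|\ge2$. Each component converges, so $S_\ve v\to S_0v$ in $H$. By density this holds for every $v$. Hence a null control of \eqref{cons} in time $T'$ drives \eqref{abs} to a state which tends to zero with $\ve$. Since $T-T'>\kappa_\al T_c$, this state can be cancelled on $(T',T)$ by a control whose norm tends to zero.\ctd

\noindent{\it Proof of Theorem \ref{t2}:} We use the variables of Remark \ref{second}. Passing to the limit in each mode gives the statement on weak limits and $T_c\le T_\al$. Let $T>\kappa_\al T_c$ and choose $\delta>0$ with $T-\delta>\kappa_\al T_c$. We take $v=0$ on $(0,\delta)$. Since $\|\ve L^\al e^{-\delta\ve L^\al}\|\le1/\delta$, we have $\|y(\delta)\|\le N\|(u^0,u^1)\|_{\mathcal H}$. Theorem \ref{t1}, applied on $(\delta,T)$, proves statement 1.

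Now let $\Omega$ be the ball. It is classical that $T_c=2R$ (see \cite{Lio,BLR}). Let $\varphi_n$ be the radial eigenfunctions of $L$, normalized in $L^2(\Omega)$, with eigenvalues $r_n^2$. The numbers $Rr_n$ are the positive zeros of the Bessel function $J_{d/2-1}$, so $r_{n+1}-r_n\to\pi/R$. The normal derivative of $\varphi_n$ is a constant $b_n$, and Rellich's identity gives $R|\partial\Omega|\,b_n^2=2r_n^2$.

Let $v$ be a null control for the datum $(0,r_m\varphi_m)$, which has norm one. Put
\[
V(\zeta)=\int_0^Te^{-t\zeta}\int_{\partial\Omega}v(T-t,x)\,dx\,dt .
\]
Then $|V|\le N\|v\|_T$ in the right half-plane, and the equations of the radial modes give
\begin{equation}\label{radial}
b_nV(\mu_\ve(\pm r_n))=\delta_{mn}\,r_m\,e^{-T\mu_\ve(\pm r_m)} .
\end{equation}
If $p=1$, the zeros $(\ve+i)r_n$, $n\ne m$, violate the Blaschke condition. Hence $V=0$, which contradicts \eqref{radial} for $n=m$. This proves the last assertion of the theorem.

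Let $p>1$, $h=\ve^{1/(p-1)}$ and $g_1(\xi,\eta)=G(\mu_1(\xi),\mu_1(\eta))$. Recall that $h\mu_\ve(\xi)=\mu_1(h\xi)$. Dividing $V$ by the Blaschke factors of its zeros, we obtain from \eqref{radial}
\[
\ln\|v\|_T\ge\sum_{n\ne m}\big(g_1(hr_m,hr_n)+g_1(hr_m,-hr_n)\big)-T\ve r_m^p-N .
\]
Fix $\xi>0$ and choose $m=m(\ve)$ such that $hr_m\to\xi$. The terms of the sum are nonnegative, and on compact sets not containing $\pm\xi$ they form Riemann sums. Hence
\begin{equation}\label{rate}
\liminf_{\ve\to0}h\ln\|v\|_T\ge\frac R\pi\int_\R g_1(\xi,\eta)\,d\eta-T\xi^p .
\end{equation}
We now let $\xi\to0$. We apply Fatou's lemma in the region $|\eta-\xi|\le\xi/2$, where we put $\eta=\xi+\xi^pt$, and in the region $|\eta|\ge2\xi$. This gives
\[
\liminf_{\xi\to0}\xi^{-p}\int_\R g_1(\xi,\eta)\,d\eta\ge\int_\R\frac12\ln\Big(1+\frac4{t^2}\Big)dt+\int_\R\frac{2|\eta|^p}{\eta^2+|\eta|^{2p}}\,d\eta=2\pi+\frac{2\pi}{p-1}=2\pi\kappa_\al .
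\]
If $T<2R\kappa_\al$, the right side of \eqref{rate} is therefore positive for small $\xi$. This proves statement 2 for $p>1$. For $p<1$ it follows from statement 1.\ctd

\noindent{\it Proof of Theorem \ref{t3}:} Choose $T'\in(T_c,T)$ and $\kappa>1$ with $T'>\kappa T_c$. We normalize the time as in Remark \ref{scale}, with $T'$ in place of $T$. We take $\sigma$ from Theorem \ref{ingham} and $\theta$ from Proposition \ref{flat}, with $r_0^2$ the first eigenvalue of $L$.

On the modes whose frequency $r$ belongs to $E_\ve$ we have $\ve r^p\le r/2$. On these modes we put
\[
y_\pm=u_t+\big(\ve L^\al\pm i(L-\ve^2L^{2\al})^{1/2}\big)u .
\]
The norm of $y$ is uniformly equivalent to that of $(u,u_t)$, and \eqref{kv} becomes \eqref{gen} with $\mu=\widetilde\mu_\ve$. By Theorem \ref{ingham} and Propositions \ref{dual} and \ref{flat}, a uniformly bounded control cancels all these modes at time $T'$. We extend it by zero to $(0,T)$. Every fixed mode is cancelled for small $\ve$, which gives the statement on weak limits. If $p<1$, all the modes are cancelled and the proof is complete.

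Let $p\ge1$. Since $B_0$ is bounded and the equation is dissipative, $\|(u,u_t)(T')\|_{\mathcal H}\le N$. On $(T',T)$, a mode of frequency $r>\Lambda$ solves $x''+2bx'+r^2x=0$ with $b=\ve r^p$. Put
\[
\beta=\tfrac12\min\{b,r^2/b\},\qquad\mathcal E=|x'|^2+r^2|x|^2,\qquad\mathcal V=\mathcal E+2\beta\,\Re(x'\overline x).
\]
Since $\beta\le r/2$, we have $\frac12\mathcal E\le\mathcal V\le\frac32\mathcal E$. From $4\beta b|x'||x|\le\beta r^2|x|^2+2b|x'|^2$ we get $\mathcal V'\le-\beta\mathcal E\le-\frac23\beta\mathcal V$. As $p\le2$ and $\ve\Lambda^{p-1}\le1$, we have $\beta\ge\frac12\ve\Lambda^p$. Hence
\[
\|(u,u_t)(T)\|_{\mathcal H}\le N\exp\big(-(T-T')\,\ve\Lambda^p/6\big),
\]
and the values of $\Lambda$ give the stated bounds.\ctd

\noindent{\it Proof of Theorem \ref{t4}:} The equation is \eqref{abs} with $A=\Delta$ and $p=1$. Passing to the limit in \eqref{mom} excludes $T<T_c$. Let $T_c<T'<T$. As in the previous proof, a uniformly bounded control on $(0,T')$ cancels the modes with eigenvalue of $-\Delta$ at most $\Lambda=e^{\theta/\ve}$, and $\|y(T')\|\le N\|y^0\|$.

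We remove the other modes by the iteration of Lebeau and Robbiano \cite{LR}. Every combination $z$ of eigenfunctions with eigenvalues at most $\Lambda'$ satisfies the spectral inequality (see \cite{LR,JL})
\[
\|z\|_{L^2(\Omega)}\le Ne^{N\sqrt{\Lambda'}}\|z\|_{L^2(\omega)} .
\]
We apply it to $e^{-t\mu_\ve(A)}z$, whose norm is nonincreasing in $t$. By Proposition \ref{dual} on this subspace, these modes can be cancelled in any time $\tau$, with cost at most $N\tau^{-1/2}e^{N\sqrt{\Lambda'}}$.

Let $\Lambda_j=4^j\Lambda$ and $\tau_j=2^{-j/2}\tau_0$, where $2\sum_{j\ge0}\tau_j=T-T'$. At the beginning of step $j\ge0$, the state has norm $Y_j$ and contains only eigenvalues larger than $\Lambda_j$. We wait for a time $\tau_j$, and then we cancel the modes up to $\Lambda_{j+1}$ in a time $\tau_j$. Both $Y_{j+1}$ and the norm of this control are at most
\[
N2^{j/4}\exp\big(2^{j+1}N\sqrt\Lambda-2^{3j/2}\tau_0\,\ve\Lambda\big)\,Y_j .
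\]
Since $\ve\sqrt\Lambda\to\infty$, this is at most $Y_j/2$ for all $j$ when $\ve$ is small. The resulting control is uniformly bounded and $y(T)=0$.\ctd

\begin{obs}
In Theorem \ref{t1}, $|A|^p$ cannot be replaced by an arbitrary positive operator $D$ of the same size. Let $H=\ell^2(\Z)$, $Ae_n=ne_n$ and $Cz=\sum_n\langle z,e_n\rangle$, so that $T_c=2\pi$. On the span of $e_n$ and $e_{n+1}$, for even $n\ge2$, let
\[
D=n^p\begin{pmatrix}1&-i/2\\ i/2&1\end{pmatrix},
\]
and let $D=|A|^p$ on the other modes. For $\ve=n^{-p}$, the vector $e_n-e_{n+1}$ is an eigenvector of $iA+\ve D$ in the kernel of $C$. Hence the viscous system is not null-controllable for these values of $\ve$.
\end{obs}

\begin{obs}
For $\al>\frac12$, Theorem \ref{t2} shows that \eqref{main} is the best upper bound in terms of $T_c$ alone. We do not determine $T_\al$ for each individual geometry, and we do not treat the critical time $T=T_\al$.
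\end{obs}

\section{Appendix}

\noindent{\it Proof of Lemma \ref{pot}:} The function
\[
J(\zeta)=\Re\int_\R\frac{d\eta}{\mu_1(\eta)-\zeta}
\]
is harmonic off the curve $\mu_1(\R)$, and $J(\overline\zeta)=J(\zeta)$. Let $\kappa=p/(p-1)$. We have to show that $J(\zeta)\le\pi\kappa$ when $\zeta=\mu_1(\xi)-s$ with $\xi\ge0$ and $s>0$. We write $\eta=\xi+t$ and
\[
\mu_1(\eta)-\zeta=b(t)+it,\qquad b(t)=s+|\xi+t|^p-\xi^p .
\]
The path $b(t)+it$ does not meet $(-\infty,0]$, and its argument tends to zero as $t\to\pm\infty$. Therefore
\[
J(\zeta)=\int_\R\frac b{b^2+t^2}\,dt,\qquad\qquad\int_\R\frac{b-tb'}{b^2+t^2}\,dt=0 .
\]
Let $\ell(\eta)=|\eta|^{p-1}{\rm sgn}\,\eta$. Since $b'(t)=p\,\ell(\xi+t)$, we have
\[
(p-1)b+(b-tb')=p\big(b-t\,\ell(\xi+t)\big)=p\big[s+\xi\big(\ell(\xi+t)-\ell(\xi)\big)\big].
\]
It follows that
\begin{equation}\label{euler}
J(\zeta)=\kappa S(\zeta)+\kappa\xi\int_\R\frac{\ell(\xi+t)-\ell(\xi)}{b^2+t^2}\,dt,\qquad S(\zeta)=\int_\R\frac s{b^2+t^2}\,dt .
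\end{equation}

We claim that the first integral in \eqref{euler} is nonpositive. For $t>0$ we have
\[
0\le\ell(\xi+t)-\ell(\xi)\le\ell(\xi)-\ell(\xi-t).
\]
Indeed, for $t\le\xi$ this is the concavity of $\ell$ on $[0,\infty)$. For $t>\xi$ it follows from $(t+\xi)^{p-1}-(t-\xi)^{p-1}\le(2\xi)^{p-1}\le2\xi^{p-1}$. Moreover, $b(-t)\le b(t)$ because $\xi\ge0$, and $b(t)+b(-t)>0$ by convexity. Thus $|b(-t)|\le b(t)$. Pairing $t$ with $-t$ proves the claim. Hence
\begin{equation}\label{JS}
J(\zeta)\le\kappa S(\zeta).
\end{equation}

We need two estimates for $S$. Both use the identity
\begin{equation}\label{line}
\int_\R\frac{s\,dt}{(s+mt)^2+t^2}=\pi\qquad(m\in\R,\ s>0).
\end{equation}
Take $m=p\xi^{p-1}$. By convexity, $b(t)\ge s+mt$. We use \eqref{line} where $s+mt\ge0$, and we bound the integrand of $S$ by $s/t^2$ elsewhere. This gives
\begin{equation}\label{S1}
S(\zeta)\le\pi+p\,\xi^{p-1}.
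\end{equation}
Next, the substitution $t=sx$ gives
\[
S(\zeta)=\int_\R\frac{dx}{(1+xQ)^2+x^2},\qquad Q=\frac{|\xi+sx|^p-\xi^p}{sx}.
\]
Let $s\to0$ and $\xi\to\xi_0\ge0$. Then $Q\to p\xi_0^{p-1}$ for each $x$. The integrand is at most $1+Q^2$, which stays bounded for $|x|\le1$, and it is at most $x^{-2}$ for $|x|\ge1$. By dominated convergence and \eqref{line},
\begin{equation}\label{S2}
S(\zeta)\to\pi .
\end{equation}

Suppose now that $p<2$, and let $\delta>0$. Consider the harmonic function $J(\zeta)-\pi\kappa-\delta\,\Im\zeta$ in the domain
\[
\{\mu_1(\xi)-s:\ \xi>0,\ s>0\},
\]
which is contained in the upper half-plane. By \eqref{JS} and \eqref{S1}, this function is bounded from above, since $p-1<1$. Its upper limit at every finite boundary point is nonpositive, by \eqref{S1} on the negative real axis and by \eqref{S2} on the curve. By the Phragm\'en--Lindel\"of principle it is nonpositive in the whole domain. Letting $\delta\to0$, we obtain $J\le\pi\kappa$ there. The same bound holds for $\xi=0$ by \eqref{JS} and \eqref{S1}. The case $p=2$ follows by letting $p\uparrow2$ with $\xi$ and $s$ fixed.\ctd

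\begin{thebibliography}{99}

\bibitem{AM} N. Anantharaman and F. Maci\`a, Semiclassical measures for the Schr\"odinger equation on the torus, {\it J. Eur. Math. Soc.} 16 (2014), 1253--1288.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, {\it SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{BM} I. F. Bugariu and S. Micu, A singular controllability problem with vanishing viscosity, {\it ESAIM Control Optim. Calc. Var.} 20 (2014), 116--140.

\bibitem{BG} N. Burq and P. G\'erard, Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes, {\it C. R. Acad. Sci. Paris S\'er. I} 325 (1997), 749--752.

\bibitem{CRZ} F. W. Chaves-Silva, L. Rosier and E. Zuazua, Null controllability of a system of viscoelasticity with a moving control, {\it J. Math. Pures Appl.} 101 (2014), 198--222.

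\bibitem{CG} J.-M. Coron and S. Guerrero, Singular optimal control: a linear 1-D parabolic-hyperbolic example, {\it Asymptot. Anal.} 44 (2005), 237--257.

\bibitem{DM} T. Duyckaerts and L. Miller, Resolvent conditions for the control of parabolic equations, {\it J. Funct. Anal.} 263 (2012), 3641--3673.

\bibitem{DJN} S. Dyatlov, L. Jin and S. Nonnenmacher, Control of eigenfunctions on surfaces of variable curvature, {\it J. Amer. Math. Soc.} 35 (2022), 361--465.

\bibitem{EZ} S. Ervedoza and E. Zuazua, Uniform exponential decay for viscous damped systems, in {\it Advances in Phase Space Analysis of Partial Differential Equations}, Birkh\"auser, 2009, 95--112.

\bibitem{FR} H. O. Fattorini and D. L. Russell, Exact controllability theorems for linear parabolic equations in one space dimension, {\it Arch. Rational Mech. Anal.} 43 (1971), 272--292.

\bibitem{Gla} O. Glass, A complex-analytic approach to the problem of uniform controllability of a transport equation in the vanishing viscosity limit, {\it J. Funct. Anal.} 258 (2010), 852--868.

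\bibitem{GL} S. Guerrero and G. Lebeau, Singular optimal control for a transport-diffusion equation, {\it Comm. Partial Differential Equations} 32 (2007), 1813--1836.

\bibitem{Ing} A. E. Ingham, Some trigonometrical inequalities with applications to the theory of series, {\it Math. Z.} 41 (1936), 367--379.

\bibitem{JL} D. Jerison and G. Lebeau, Nodal sets of sums of eigenfunctions, in {\it Harmonic Analysis and Partial Differential Equations}, Univ. Chicago Press, 1999, 223--239.

\bibitem{KL} K. Koike and V. Laheurte, Uniform null-controllability times for the Coron--Guerrero problems are $2$ and $2+2\sqrt2$, arXiv:2609.35355 (2026).

\bibitem{LL} C. Laurent and M. L\'eautaud, On uniform observability of gradient flows in the vanishing viscosity limit, {\it J. \'Ec. polytech. Math.} 8 (2021), 439--506.

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, {\it Comm. Partial Differential Equations} 20 (1995), 335--356.

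\bibitem{Lio} J.-L. Lions, {\it Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, 1988.

\bibitem{MOP} S. Micu, J. H. Ortega and A. F. Pazoto, Null-controllability of a hyperbolic equation as singular limit of parabolic ones, {\it J. Fourier Anal. Appl.} 17 (2011), 991--1007.

\bibitem{MR} S. Micu and I. Roven\c{t}a, Uniform controllability of the linear one dimensional Schr\"odinger equation with vanishing viscosity, {\it ESAIM Control Optim. Calc. Var.} 18 (2012), 277--293.

\bibitem{Mil} L. Miller, The control transmutation method and the cost of fast controls, {\it SIAM J. Control Optim.} 45 (2006), 762--772.

\bibitem{RZ} L. Rosier and B.-Y. Zhang, Null controllability of the complex Ginzburg--Landau equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 649--673.

\bibitem{Rus} D. L. Russell, A unified boundary controllability theory for hyperbolic and parabolic partial differential equations, {\it Stud. Appl. Math.} 52 (1973), 189--211.

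\bibitem{TW} M. Tucsnak and G. Weiss, {\it Observation and Control for Operator Semigroups}, Birkh\"auser, 2009.

\end{thebibliography}

\end{document}
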